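\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\sms}{\mathrm{ss}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\can}{\mathrm{can}}

\newtheorem{theorem}{Theorem}[section]
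\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{The algebraic $K$-theory of constant Green functors for arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the $K$-theory computations of Chan and Wisdom beyond cyclic groups. If the Sylow $p$-subgroups of a finite group $G$ are cyclic or dihedral, we compute every $K$-group of the constant $G$-Green functor on a finite field of characteristic $p$. For every finite group we compute the higher $\G$-theory and homotopy $K$-theory of the constant Green functor on the integers in terms of a maximal order. We show that the $p$-adic comparison theorem of Chan and Wisdom holds exactly when the Sylow $p$-subgroups are cyclic or dihedral. Finally, for every finite group we decide whether the $p$-ranks of the $K$-groups of the constant Green functor on $\F_p$ vanish, grow at most linearly, grow at most polynomially, or grow exponentially.
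\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite group and $R$ a commutative ring. The constant Green functor $\ul{R}$ supplies the coefficients of ordinary equivariant cohomology, and its modules are the cohomological Mackey functors over $R$. Its algebraic $K$-theory is that of the additive category of summands of finitely generated permutation $R[G]$-modules.

Chan and Wisdom \cite{CW25} began the computation of these $K$-groups. They proved that $K(\ul{\F_2})\simeq K(\F_2)\oplus K(\F_2)$ for $G=C_2$. For a cyclic $p$-group $G$ they proved that $K(\ul{\Z})\to\G(\Z[G])$ is a $p$-adic equivalence in degrees at least $2$. Wisdom \cite{Wis26} then computed $K_*(\ul{k})[1/p]$ for cyclic $p$-groups and finite fields $k$ of characteristic $p$, and found by computer that $K_1(\ul{\F_3})$ has $3$-torsion for $G=C_3$. Here we let $G$ be any finite group. The trivial group counts as cyclic, and $C_2\times C_2$ counts as dihedral.

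Our first theorem uses the following data, attached to $G$ and a finite field $k$ of characteristic $p$. We write $W_GQ=N_G(Q)/Q$.
\begin{itemize}
\item The pairs $(Q,M)$, where $Q$ runs over the conjugacy classes of $p$-subgroups and $M$ over the simple $k[W_GQ]$-modules. We put $q_M=|\End(M)|$.
\item The sizes $e_1,\dots,e_c$ of the orbits of irreducible complex characters of $G$ under the Galois automorphisms that fix all roots of unity of order prime to $p$.
\item The number $a$ of conjugacy classes of pairs $(Q,s)$, with $Q$ a $p$-subgroup and $s\in W_GQ$ of order prime to $p$, such that the preimage of $\langle s\rangle$ in $N_G(Q)$ is not cyclic.
\end{itemize}

\begin{letterthm}[Theorem \ref{thm:fields}]\label{A}
Suppose the Sylow $p$-subgroups of $G$ are cyclic or dihedral. For all $j\geq1$ there are isomorphisms
\[
K_{2j}(\ul{k})\cong\W_j(k)^{\oplus a},\qquad
K_{2j-1}(\ul{k})\cong\bigoplus_{(Q,M)}\Z/(q_M^j-1)\oplus\bigoplus_{i=1}^c\W_{je_i}(k)/V_{e_i}\W_j(k),
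\]
where $\W_j$ denotes the big Witt vectors of length $j$ and $V_e$ is the Verschiebung.
\end{letterthm}

For $G=C_2$ we have $a=0$ and $e_1=e_2=1$, which gives the groups of \cite{CW25}. For $G=C_3$ we get $K_1(\ul{\F_3})\cong(\Z/2)^2\oplus\Z/3$, as in \cite{Wis26}. For $G=A_5$ we get
\[
K_{2j}(\ul{\F_2})\cong\W_j(\F_2)^{\oplus3},\qquad K_{2j-1}(\ul{\F_2})\cong(\Z/(2^j-1))^{\oplus4}\oplus(\Z/(4^j-1))^{\oplus2}.
\]

With integer coefficients we have a formula for every group. Write $A^{\sms}$ for the quotient of a finite ring $A$ by its radical. Choose a maximal order $\fM\subset\Q[G]$ and put
\[
\ol{\fM}=\prod_{p\,\mid\,|G|}(\fM/p)^{\sms},\qquad \fS=\prod_{p\,\mid\,|G|}\ \prod_{(Q)}\F_p[W_GQ]^{\sms},
\]
where $Q$ runs over the conjugacy classes of $p$-subgroups.

\begin{letterthm}[Theorem \ref{thm:integers}]\label{B}
For every finite group $G$ and every $n\geq1$,
\[
\G_n(\ul{\Z})\oplus K_n(\ol{\fM})\cong K_n(\fM)\oplus K_n(\fS).
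\]
The same formula holds with the homotopy $K$-group $KH_n(\ul{\Z})$ in place of $\G_n(\ul{\Z})$. It holds with $K_n(\ul{\Z})$ after localizing at any prime for which the Sylow subgroups of $G$ are cyclic or dihedral.
\end{letterthm}

The $K$-groups of orders are finitely generated \cite[Chapter 7]{Kuk07}, and those of $\ol{\fM}$ and $\fS$ are known from \cite{Qui72}. So the formula determines $\G_n(\ul{\Z})$ from $K_n(\fM)$.

The next two theorems show that the Sylow hypothesis is the right one. In both, $G$ is any finite group and $P$ is a Sylow $p$-subgroup.

\begin{letterthm}[Theorem \ref{thm:sharp}]\label{C}
Put $\cO=\Z[1/[G:P]]$. The following are equivalent.
\begin{enumerate}
\item $P$ is cyclic or dihedral.
\item $K(\ul{\Z})\to KH(\ul{\Z})$ is a $p$-local equivalence.
\item The map $K(\ul{\cO})^\wedge_p\to\G(\cO[G])^\wedge_p$ given by evaluation at $G/e$ is an isomorphism on $\pi_n$ for all $n\geq2$.
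\item This map is an isomorphism on $\pi_n$ for all sufficiently large $n$.
\end{enumerate}
\end{letterthm}

For a $p$-group we have $\cO=\Z$, and (3) is the conclusion of \cite[Theorem B]{CW25}. We say that a sequence $r_n$ \emph{grows exponentially} if $\limsup r_n^{1/n}>1$.

\begin{letterthm}[Theorem \ref{thm:growth}]\label{D}
Put $r_n=\dim_{\F_p}K_n(\ul{\F_p})/p$ for $n\geq1$.
\begin{enumerate}
\item If $|P|\leq2$ then every $r_n$ is zero. Otherwise infinitely many are nonzero.
\item $r_n=O(n)$ if and only if $P$ is cyclic or dihedral.
\item If $P$ is cyclic, or if $p=2$ and every subgroup of $P$ is generated by two elements, then $r_n$ is bounded by a polynomial in $n$. In all other cases $r_n$ and $\dim_{\F_p}K_n(\ul{\Z})/p$ both grow exponentially.
\end{enumerate}
\end{letterthm}

\begin{remark}
By Theorem \ref{D}(2), no formula of the shape in Theorem \ref{A} holds for any other group. For those groups the prime-to-$p$ part of $K_n(\ul{k})$ is still as stated there. We do not compute the $p$-primary part for them, nor its exact rate of growth.
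\end{remark}

\noindent\textbf{Methods.} In place of the isotropy filtration of \cite{CW25}, we compare Yoshida's Hecke algebra with a maximal order. This gives two Mayer--Vietoris sequences, and we split them by an induction theorem for permutation lattices. By work of Arnold and of Bouc--Stancu--Webb \cite{BSW17}, the Hecke algebra has finite global dimension when the Sylow subgroups are cyclic or dihedral. In that case the splitting is given by bimodules, so it survives derived base change.

\begin{letterthm}[Corollary \ref{cor:all-rings}]\label{E}
Suppose the Sylow $p$-subgroups of $G$ are cyclic or dihedral for each prime $p$ that is not invertible in $R$. Then there is an equivalence of spectra
\[
K(\ul{R})\oplus K(R\otimes^L\ol{\fM})\simeq K(R\otimes\fM)\oplus K(R\otimes^L\fS).
\]
\end{letterthm}

Over a field, the analogous comparison of an algebra of finite global dimension with its semisimple quotient is due to Keller and Tabuada--Van den Bergh \cite{Kel98,TV15}. For the $K$-theory of certain regular orders, compare Keating \cite{Kea84}. The even groups in Theorem \ref{A} come from the derived tensor products in Theorem \ref{E}.

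For the converse statements we reduce to sections of $G$ isomorphic to $C_p\times C_p$ ($p$ odd), $C_2^3$, $C_4\times C_2$ or $Q_8$. These are also the minimal groups in \cite{BSW17}. For each we split a small dg ring off the category of permutation modules, in the spirit of Bouc's faithful idempotents \cite[Chapter 6]{Bou10}. We estimate its $K$-theory with the weight decomposition of topological cyclic homology used by Hesselholt--Madsen and Speirs \cite{HM97b,Spe20}.

\vspace{3mm}
\noindent\textbf{Organization:} Section \ref{sec:review} collects the results that we quote. Section \ref{sec:orders} contains the comparison with a maximal order and the proof of Theorem \ref{E}. Theorems \ref{A} and \ref{B} are proved in Section \ref{sec:computations}, and Theorems \ref{C} and \ref{D} in Section \ref{sec:other}.

\section{Review of Hecke algebras and trace methods}\label{sec:review}

In this section we fix notation and recall our tools. Modules are right modules, and permutation modules are finitely generated. We write $\ul{R}_G$ when the group needs to be named.

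\subsection{The Hecke algebra}

Let $\cH=\cH(G)=\End_{\Z[G]}(\bigoplus_{H\leq G}\Z[G/H])$. By Yoshida's theorem \cite{Yos83}, $\ul{R}$-modules are the same as $R\otimes\cH$-modules. The finitely generated projectives correspond to summands of permutation $R[G]$-modules. If $|G|$ is invertible in $R$, evaluation at $G/e$ is a Morita equivalence with $R[G]$.

Let $k$ be a finite field of characteristic $p$. The simple $\ul{k}$-modules are indexed by the pairs $(Q,M)$, and have the same endomorphism rings as the modules $M$ \cite[\S\S2, 16]{TW95}. Thus there is a Morita equivalence
\begin{equation}\label{eq:simples}
(k\otimes\cH)^{\sms}\sim\prod_{(Q)}k[W_GQ]^{\sms}.
\end{equation}

\begin{proposition}[{cf.\ \cite[Theorem 1.7]{BSW17}}]\label{prop:regular}
Let $\cO$ be a localization of $\Z$ or the ring of Witt vectors $W(k)$. Suppose the Sylow $p$-subgroups of $G$ are cyclic or dihedral for each prime $p$ not invertible in $\cO$. Then $\cO\otimes\cH$ has finite global dimension.
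\end{proposition}

\begin{proof}
The cited theorem shows that $\cH(P)$ has finite global dimension when $P$ is a cyclic or dihedral $p$-group. Every $\ul{\Z_{(p)}}$-module is a summand of one induced from a Sylow $p$-subgroup, and induction is exact and preserves projectives. So the global dimension of $\Z_{(p)}\otimes\cH$ is finite, and it is $1$ when $p\nmid|G|$. This settles the localizations of $\Z$.

The global dimension of $W(k)\otimes\cH$ is the projective dimension of its semisimple quotient. That quotient is a flat base change of $(\cH/p)^{\sms}$, so the dimension is finite.
\end{proof}

\subsection{Additive invariants}

Let $\cO$ be a principal ideal domain. Tabuada \cite{Tab05} constructs an additive category with an object $U(A)$ for each dg $\cO$-algebra $A$. The group $\Hom(UC,UA)$ is the Grothendieck group of the derived category of $C$-$A$-bimodules that are perfect over $A$, and composition is the derived tensor product. An \emph{additive invariant} is a Morita invariant functor that takes semiorthogonal decompositions to direct sums, and every such functor factors through $U$. Examples are $K(R\otimes^L_{\cO}-)$ and $KH(R\otimes^L_\cO-)$ for an $\cO$-algebra $R$.

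Suppose $C$ and $A$ are ordinary algebras, finitely generated as $\cO$-modules, and $A$ has finite global dimension. A dg bimodule is then perfect over $A$ exactly when its total homology is finitely generated. Taking homology gives
\begin{equation}\label{eq:hom}
\Hom(UC,UA)=\G_0(C^{\mathrm{op}}\otimes_\cO A).
\end{equation}

Homotopy $K$-theory agrees with $K$-theory on Noetherian rings of finite global dimension. It is nilinvariant, satisfies excision, and only sees the weight zero part of a nonnegatively graded ring \cite{Wei89}. The Nil groups $NK_*$ of any ring commute with inverting integers \cite{Wei81}, and hence so does the fiber of $K\to KH$. Combining this with Proposition \ref{prop:regular} gives the following.

\begin{corollary}\label{cor:KH}
If the Sylow $p$-subgroups of $G$ are cyclic or dihedral, then $K(\ul{\Z})\to KH(\ul{\Z})$ is a $p$-local equivalence.
\end{corollary}

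\begin{definition}
For a fixed prime $p$, let $\tK(A)$ be the $p$-completion of the fiber of $K(A)\to KH(A)$.
\end{definition}

This is an additive invariant. If $A$ is a finite $\F_p$-algebra, the fiber is the $K$-theory relative to the radical. Its homotopy groups are finite $p$-groups, so no completion is needed. Since $A\to A^{\sms}$ has a section,
\begin{equation}\label{eq:split}
K_n(A)\cong K_n(A^{\sms})\oplus\tK_n(A).
\end{equation}

We need two known computations for a finite field $k$ of characteristic $p$. Let $k[\epsilon]$ be the exterior algebra on a class of homological degree $1$. For $j\geq1$,
\begin{equation}\label{eq:known}
\tK_{2j-1}(k[x]/x^e)\cong\W_{je}(k)/V_e\W_j(k),\qquad \tK_{2j}(k[\epsilon])\cong\W_j(k),
\end{equation}
and the remaining groups vanish in both cases. The first is due to Hesselholt--Madsen \cite{HM97b}. The second follows from the computation of Bay\i nd\i r--Moulinos \cite{BM22} for the free algebra $k[t]$ with $|t|=2$, together with the equivalence $\tK(k[t])\simeq\Sigma\tK(k[\epsilon])$ of \cite{LM12}; see also \cite[Example 4.29]{LT23}.

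\subsection{Graded rings}\label{sub:graded}

Let $A=A_0\oplus\dots\oplus A_t$ be a connective dg ring with an extra grading by weight, where $A_0$ is an ordinary Noetherian ring of finite global dimension. All spectra in this subsection are $p$-completed. The weight $m$ summand $\THH(m)$ of $\THH(A)$ is $(m/t-1)$-connective, and the Frobenius $\varphi$ multiplies weights by $p$ \cite[Appendix A]{AMMN22}. The theorems of Dundas--Goodwillie--McCarthy \cite{DGM13} and Nikolaus--Scholze \cite{NS18} therefore give
\begin{equation}\label{eq:weights}
\tK(A)\simeq\prod_{p\nmid m}Y_m,\qquad
Y_m=\mathrm{fib}\Big(\prod_{s\geq0}\THH(mp^s)^{h\T}\xrightarrow{\can-\varphi}\prod_{s\geq0}\THH(mp^s)^{t\T}\Big).
\end{equation}
Filtering by $s$ gives a complete descending filtration on $Y_m$. Its graded pieces are $\cL_{mp^s}$, where $\cL_j=\Sigma\THH(j)_{h\T}$ is the fiber of $\can$ in weight $j$. All of this is natural for graded automorphisms.

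The composite $\THH_{n-1}(m)\to\pi_n\cL_m\to\THH_n(m)$ is Connes' operator $d$.

\begin{lemma}\label{lem:connes}
Suppose that $p\nmid m$ and that $\THH(mp^s)$ is $(n-1)$-connective for all $s\geq1$. Then the image of $\pi_nY_m\to\THH_n(m)$ contains the image of $d$.
\end{lemma}

\begin{proof}
The fiber of $Y_m\to\cL_m$ is $n$-connective, so this map is onto on $\pi_n$.
\end{proof}

\begin{lemma}\label{lem:base-change}
If $A$ is an $\F_p$-algebra as above and $k$ is a finite field of characteristic $p$, then $\tK(k\otimes_{\F_p} A)\simeq\tK(A)^{\oplus[k:\F_p]}$.
\end{lemma}

\begin{proof}
We have $\THH(k\otimes_{\F_p} A)=\THH(k)\otimes_{\THH(\F_p)}\THH(A)$. A $\Z_p$-basis $(b_i)$ of $\pi_0\THH(k)^{h\T}=W(k)$ therefore identifies each weight summand, $\T$-equivariantly, with a sum of $[k:\F_p]$ copies of the corresponding summand for $A$. In weight $mp^s$ with $p\nmid m$, use the basis $(\varphi^s(b_i))$. Since $\can$ is $W(k)$-linear and $\varphi$ is Frobenius semilinear, these identifications commute with both maps in \eqref{eq:weights}.
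\end{proof}

For an $\F_p$-algebra, $\HH$ denotes Hochschild homology over $\F_p$. We will use that it is the cofiber of the B\"okstedt element $\sigma\in\THH_2(\F_p)$ acting on $\THH$.

\section{Comparison with a maximal order}\label{sec:orders}

In this section we compare an order with a maximal order containing it. Let $\cO$ be $\Z[1/N]$ or $W(k)$ with $k$ finite. Let $A$ be an $\cO$-order in a semisimple algebra, and let $B\supset A$ be a maximal order. Choose a nonzero $f\in\cO$ with $A[1/f]=B[1/f]$, and put
\[
\ol{A}=(A/f)^{\sms},\qquad \ol{B}=(B/f)^{\sms}=B/J.
\]
Each of these is a product of factors $\ol{A}_p$ or $\ol{B}_p$, indexed by the primes $p$ of $\cO$ dividing $f$. The ring $B$ is hereditary \cite[\S21]{Rei75}.

\subsection{Two Mayer--Vietoris sequences}

\begin{construction}
Restriction and derived extension of scalars give morphisms $i\colon U\ol{B}\to UB$ and $\pi\colon UB\to U\ol{B}$. Since $J$ is projective, $\pi i$ is the class $[\ol{B}]-[J/J^2]$.

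Filter $\ol{B}$ by its radical series as a right $A$-module. The associated graded object is a $\ol{B}$-$\ol{A}$-bimodule, and defines $\delta\colon U\ol{B}\to U\ol{A}$. The radical series of $\ol{B}$ as a left $A$-module likewise defines $\gamma\colon U\ol{A}\to U\ol{B}$.
\end{construction}

By \eqref{eq:hom} there are no nonzero morphisms between factors of different characteristics. So $\pi i$, $\delta$ and $\gamma$ are direct sums of their components at the primes $p\mid f$.

\begin{lemma}\label{lem:MV}
Let $C$ be an $\cO$-algebra that is finitely generated as a module. There are cofiber sequences
\begin{gather*}
\G(C\otimes_\cO\ol{B})\xrightarrow{(i,-\delta)}\G(C\otimes_\cO B)\oplus\G(C\otimes_\cO\ol{A})\longrightarrow\G(C\otimes_\cO A),\\
KH(A)\longrightarrow K(B)\oplus K(\ol{A})\xrightarrow{(\pi,-\gamma)}K(\ol{B}),
\end{gather*}
where the unlabeled maps are restriction and extension of scalars, respectively.
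\end{lemma}

\begin{proof}
By localization and d\'evissage \cite{Qui73}, $\G(C\otimes_\cO\ol{A})$ is the fiber of $\G(C\otimes_\cO A)\to\G(C\otimes_\cO A[1/f])$, and similarly for $B$. Restriction from $B$ to $A$ maps one sequence to the other and is an equivalence on the last terms. By additivity it induces $\delta$ on the fibers. This gives the first sequence.

For the second, choose $t\geq1$ with $I=f^tB\subset fA$ and apply excision to $I$. By nilinvariance $KH(A/I)\simeq K(\ol{A})$ and $KH(B/I)\simeq K(\ol{B})$. The map between them is induced by the $(A/I)$-$\ol{B}$-bimodule $\ol{B}$. This has the same class as its associated graded object, so the map is $\gamma$.
\end{proof}

\subsection{A splitting criterion}

Whether these sequences split turns out to be a question about $K_0$.

\begin{lemma}\label{lem:criterion}
Let $p\mid f$ and let $D$ be a subring of $\Q$. For a finite extension $k'$ of $\cO/p$ put $A'=W(k')\otimes_\cO A$. Suppose that $D\otimes K_0(A')\to D\otimes K_0(A'[1/p])$ is onto for every $k'$. Then, after tensoring the groups of morphisms with $D$,
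\[
(\pi i,\gamma)\colon U\ol{B}_p\oplus U\ol{A}_p\to U\ol{B}_p
\quad\text{and}\quad
(\pi i,\delta)\colon U\ol{B}_p\to U\ol{B}_p\oplus U\ol{A}_p
\]
are a split epimorphism and a split monomorphism, respectively.
\end{lemma}

\begin{proof}
The object $U\ol{B}_p$ is a sum of objects $Uk'$. For the first claim it therefore suffices to prove surjectivity on $D\otimes\Hom(Uk',-)$. Put $B'=W(k')\otimes_\cO B$. By \eqref{eq:hom} and lifting of idempotents,
\[
\Hom(Uk',U\ol{A}_p)=K_0(A'),\qquad\Hom(Uk',U\ol{B}_p)=K_0(B').
\]
Under these identifications $\gamma$ is extension of scalars, and $\pi i$ sends $[M]$ to $[M]-[MJ]$.

The radical of $B'$ is $W(k')\otimes_\cO J$, which is projective, so $B'$ is hereditary. Its indecomposable projectives are thus the lattices $M$ in simple $B'[1/p]$-modules. Each has a unique maximal sublattice, namely $MJ$. Hence every lattice in $M[1/p]$ is isomorphic to some $MJ^t$, and the cokernel of $\pi i$ on $K_0(B')$ is $K_0(B'[1/p])=K_0(A'[1/p])$. The hypothesis says that $\gamma$ maps onto this cokernel after tensoring with $D$. This proves the first claim.

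Duality of projective modules shows that the hypothesis also holds for $A^{\mathrm{op}}$. On finite semisimple algebras, viewing a bimodule as a bimodule over the opposite rings reverses the direction of morphisms. It carries the pair $(\pi i,\gamma)$ for $A^{\mathrm{op}}\subset B^{\mathrm{op}}$ to the pair $(\pi i,\delta)$ for $A\subset B$. So the second claim follows from the first.
\end{proof}

\begin{proposition}\label{prop:motive}
If $A$ has finite global dimension, then $UA\oplus U\ol{B}\cong UB\oplus U\ol{A}$.
\end{proposition}

\begin{proof}
Each $A'$ has finite global dimension, as in the proof of Proposition \ref{prop:regular}. So $K_0(A')=\G_0(A')$ maps onto $K_0(A'[1/p])$, and Lemma \ref{lem:criterion} applies with $D=\Z$ at every $p\mid f$. It follows that $\alpha=(i,-\delta)\colon U\ol{B}\to UB\oplus U\ol{A}$ is a split monomorphism.

Finite global dimension also means that restriction of scalars defines $\beta\colon UB\oplus U\ol{A}\to UA$. By \eqref{eq:hom} and Lemma \ref{lem:MV}, the sequence
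\[
0\to\Hom(UC,U\ol{B})\xrightarrow{\alpha}\Hom(UC,UB\oplus U\ol{A})\xrightarrow{\beta}\Hom(UC,UA)\to0
\]
is exact for every $C$ that is finitely generated as an $\cO$-module. Taking $C=A$ gives a section $s$ of $\beta$. By the Yoneda lemma, $(s,\alpha)$ is an isomorphism.
\end{proof}

We apply this to Hecke algebras. Maximal orders in Morita equivalent semisimple algebras are Morita equivalent \cite[\S21]{Rei75}. So for $A=\cH$ and $f=|G|$, using \eqref{eq:simples}, we have Morita equivalences
\begin{equation}\label{eq:morita}
B\sim\fM,\qquad\ol{B}\sim\ol{\fM},\qquad\ol{A}\sim\fS.
\end{equation}

\begin{corollary}\label{cor:all-rings}
Suppose the Sylow $p$-subgroups of $G$ are cyclic or dihedral for each prime $p$ not invertible in $R$. Then
\[
K(\ul{R})\oplus K(R\otimes^L\ol{\fM})\simeq K(R\otimes\fM)\oplus K(R\otimes^L\fS),
\]
and the same holds for every additive invariant in place of $K$.
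\end{corollary}

\begin{proof}
Let $N$ be the product of the primes at which the Sylow subgroups are neither cyclic nor dihedral. Then $R$ is an algebra over $\cO=\Z[1/N]$. By Proposition \ref{prop:regular}, Proposition \ref{prop:motive} applies to $\cO\otimes\cH$. Now evaluate the invariant on $R\otimes^L_\cO-$ and use \eqref{eq:morita}.
\end{proof}

\section{\texorpdfstring{$K$}{K}-theory computations}\label{sec:computations}

In this section we deduce Theorems \ref{A} and \ref{B}.

\subsection{The \texorpdfstring{$K$}{K}-theory of \texorpdfstring{$\ul{k}$}{constant finite fields}}

\begin{theorem}\label{thm:fields}
Let $k$ be a finite field of characteristic $p$, and suppose the Sylow $p$-subgroups of $G$ are cyclic or dihedral. Then the groups $K_n(\ul{k})$ for $n\geq1$ are as stated in Theorem \ref{A}.
\end{theorem}

\begin{proof}
For any $G$, the first summand in \eqref{eq:split} is computed by \eqref{eq:simples} and \cite{Qui72}. It is $\bigoplus\Z/(q_M^j-1)$ in degree $2j-1$ and zero in degree $2j$. It remains to compute $\tK_n(\ul{k})$.

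We first reduce to large $k$. The ring $\fM/p$ is a product of matrix rings over rings $\Delta/p$, with $\Delta$ the maximal order of a $p$-adic division algebra. By \cite[\S14]{Rei75}, $\Delta/p$ is a truncated skew polynomial ring over a finite field. So $\fM/p$ has a grading as in \S\ref{sub:graded}. So do $\F_p\otimes^L\ol{\fM}=(\ol{\fM}/p)[\epsilon]$ and $\F_p\otimes^L\fS=(\fS/p)[\epsilon]$. Apply Corollary \ref{cor:all-rings} to $\tK$, once with $R=\F_p$ and once with $R=k$. Lemma \ref{lem:base-change} and cancellation of finite abelian groups give
\[
\tK_n(\ul{k})\cong\tK_n(\ul{\F_p})^{\oplus[k:\F_p]}.
\]
The groups in \eqref{eq:known} obey the same rule. It is therefore enough to prove the formula for one field $k$.

Put $F=W(k)[1/p]$. Choose $k$ to contain the $|G|_{p'}$-th roots of unity and to have degree so divisible that $F[G]$ is a product of matrix algebras over fields. This is possible because a field extension multiplies local Brauer invariants by its degree. The fields that occur are generated over $F$ by character values, and lie in $p$-power cyclotomic extensions of $F$. They are totally ramified, of degrees $e_1,\dots,e_c$.

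Apply Proposition \ref{prop:motive} with $\cO=W(k)$, $A=\cO\otimes\cH$ and $f=p$. Then
\[
B/p\sim\prod_{i=1}^ck[x]/x^{e_i},\qquad\ol{B}\sim k^c,\qquad\ol{A}\sim k^b.
\]
By \eqref{eq:simples}, $b$ is the number of classes of all pairs $(Q,s)$ with $Q$ a $p$-subgroup and $s\in W_GQ$ of order prime to $p$. Since $k\otimes^L_\cO k=k[\epsilon]$, we obtain
\[
\tK_n(\ul{k})\oplus\tK_n(k[\epsilon])^{\oplus c}\cong\bigoplus_{i=1}^c\tK_n(k[x]/x^{e_i})\oplus\tK_n(k[\epsilon])^{\oplus b}.
\]

By Brauer's permutation lemma, $c$ is also the number of orbits of the same Galois group on the conjugacy classes of $G$. Sending $g$ to $(\langle g_p\rangle,g_{p'})$ identifies these orbits with the classes of pairs $(Q,s)$ for which the preimage of $\langle s\rangle$ is cyclic. Hence $b-c=a$, and \eqref{eq:known} finishes the proof.
\end{proof}

\subsection{The \texorpdfstring{$\G$}{G}-theory and \texorpdfstring{$K$}{K}-theory of \texorpdfstring{$\ul{\Z}$}{constant Z}}

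For a general group, the following induction theorem takes the place of finite global dimension.

\begin{lemma}\label{lem:induction}
Let $G$ be any finite group, $k$ a finite field of characteristic $p$, and $F=W(k)[1/p]$. Then $K_0(W(k)\otimes\cH)\to K_0(F[G])$ is onto after inverting $p$.
\end{lemma}

\begin{proof}
Write $W=W(k)$. The image is spanned by the classes of summands of permutation $W[G]$-lattices, and such summands are preserved by induction and inflation. Fix a prime $\ell\neq p$. Solomon's induction theorem \cite[Chapter 8]{Isa76} says that a multiple of the trivial character, prime to $\ell$, is an integral combination of characters $\Ind_H^G1$ with $H$ an $\ell$-hyperelementary subgroup. By the projection formula it suffices to prove surjectivity for such $H$. These groups have the form $C\rtimes L$, with $C$ a cyclic $p$-group and $p\nmid|L|$.

Let $V$ be a simple $F[C\rtimes L]$-module. Passing to a quotient, we may assume that $C$ acts faithfully. If $C=e$, every lattice in $V$ is projective and we are done. Otherwise the normal subgroup $C_p\leq C$ has no nonzero fixed vectors. A lattice $M\subset V$ is then free over the discrete valuation ring $W[\zeta]$, where $\zeta$ is a primitive $|C|$-th root of unity acting as a generator of $C$.

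Lift the $k[L]$-module $M/M(1-\zeta)$ to a projective $W[L]$-module $M_0$, and lift the reduction map to $M_0\to M$. By Nakayama's lemma and a comparison of ranks, $M_0\otimes_WW[\zeta]\to M$ is an isomorphism. Thus there is an exact sequence
\[
0\to\Ind_L^{(C/C_p)\rtimes L}M_0\to\Ind_L^{C\rtimes L}M_0\to M\to0,
\]
whose first two terms are summands of permutation lattices.
\end{proof}

\begin{theorem}\label{thm:integers}
For every finite group $G$ and every $n\geq1$,
\[
\G_n(\ul{\Z})\oplus K_n(\ol{\fM})\cong K_n(\fM)\oplus K_n(\fS)\cong KH_n(\ul{\Z})\oplus K_n(\ol{\fM}).
\]
If the Sylow $p$-subgroups are cyclic or dihedral, then $K_n(\ul{\Z})_{(p)}\cong KH_n(\ul{\Z})_{(p)}$.
\end{theorem}

\begin{proof}
Take $\cO=\Z$, $A=\cH$ and $f=|G|$. By Lemma \ref{lem:induction}, Lemma \ref{lem:criterion} applies at each $p\mid f$ with $D=\Z[1/p]$. For $n\geq1$ the groups $K_n(\ol{A}_p)$ and $K_n(\ol{B}_p)$ are $\Z[1/p]$-modules. So on $K_n$ the map $(\pi i,\delta)$ is split injective and $(\pi i,\gamma)$ is split surjective. Hence the same is true of $(i,-\delta)$ and $(\pi,-\gamma)$, respectively. On $K_0$ the map $(i,-\delta)$ is still injective, because $K_0(\ol{B})$ is torsion-free.

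The long exact sequences of Lemma \ref{lem:MV}, with $C=\Z$, thus break into split short exact sequences in every degree $n\geq1$. Now use \eqref{eq:morita}. The last assertion is Corollary \ref{cor:KH}.
\end{proof}

\begin{example}
For $G=A_5$ every Sylow subgroup is cyclic or dihedral, and $\fM\sim\Z^3\times\Z[\frac{1+\sqrt5}{2}]$. We have
\[
\ol{\fM}\sim\F_2^3\times\F_4\times\F_3^3\times\F_9\times\F_5^4,\qquad
\fS\sim\F_2^4\times\F_4^2\times\F_3^4\times\F_9\times\F_5^5.
\]
So for $n\geq1$,
\[
K_n(\ul{\Z})\cong K_n(\Z)^{\oplus3}\oplus K_n(\Z[\tfrac{1+\sqrt5}{2}])\oplus K_n(\F_2)\oplus K_n(\F_4)\oplus K_n(\F_3)\oplus K_n(\F_5).
\]
\end{example}

\section{Towards \texorpdfstring{$K$}{K}-theory for the remaining groups}\label{sec:other}

In this section we prove Theorems \ref{C} and \ref{D}. Fix a prime $p$ and a Sylow $p$-subgroup $P\leq G$. The \emph{rank} of a finitely generated abelian group $M$ means $\dim_{\F_p}M/p$, and the rank of a homomorphism is the rank of its image. Rank does not increase on passing to subgroups or quotients, and it is subadditive on sums of homomorphisms. For a finite group $\Gamma$ we write $\Nm_\Gamma=\sum_{w\in\Gamma}w$. If $\Gamma\leq\Gamma'$, then $\Nm_{\Gamma'}$ factors through $\Nm_\Gamma$.

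\subsection{Reduction to four small groups}

Let $T\leq G$ be a $p$-subgroup, let $S$ be normal in $T$, and put $E=T/S$. Call $(T,S)$ \emph{good} if the kernel of $(N_G(T)\cap N_G(S))/T\to\Out(E)$ has order prime to $p$. We denote the image by $\Gamma$, and the Frattini subgroup of $T$ by $\Phi(T)$.

\begin{lemma}\label{lem:sections}
If $P$ is neither cyclic nor dihedral, there is a good pair of the following kind.
\begin{enumerate}
\item[(a)] If $p$ is odd, then $E=C_p\times C_p$ and $p\nmid|\Gamma|$.
\item[(b)] If $p=2$ and some subgroup of $P$ is not generated by two elements, then $E=C_2^3$.
\item[(c)] Otherwise $S\leq\Phi(T)$, and either $E=Q_8$, or $E=C_4\times C_2$ and $\Gamma$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), take $T=P$ and any quotient $C_p\times C_p$.

In case (b), let $T$ have maximal order among the $2$-subgroups with a quotient $T/S\cong C_2^3$. If an element $gT$ of order $2$ acted trivially on $T/S$, then $\langle T,g\rangle/S$ would be abelian of rank at least $3$. This contradicts maximality.

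In case (c), $P$ is a noncyclic $2$-group with two generators. If its abelianization has order greater than $4$, take $T=P$ and a quotient $C_4\times C_2$. Then $S\leq\Phi(P)$. Moreover $\Gamma$ is trivial, since it has odd order and $\mathrm{Aut}(C_4\times C_2)$ has order $8$.

If the abelianization has order $4$, then $P$ is generalized quaternion or semidihedral by Taussky's theorem \cite[III.11.9]{Hup67}. Such a group has a subgroup $T\cong Q_8$, and every such subgroup contains its centralizer in $P$. By Sylow's theorem $TC_G(T)/T$ has odd order, so $(T,e)$ is good.
\end{proof}

\begin{lemma}\label{lem:mackey}
Let $(T,S)$ be good. Suppose that $R=\F_p$, or that $R=\Z$ and $S\leq\Phi(T)$. There is an additive functor $\Psi$ from permutation $R[G]$-modules to permutation $R[E]$-modules such that, on $\tK_n(\ul{R}_E)$,
\[
\Psi\circ\Ind_T^G\circ\mathrm{Inf}_E^T=u\cdot\Nm_\Gamma+\theta_1+\dots+\theta_r.
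\]
Here $u$ is an integer prime to $p$, we have $r\leq|G|$, and each $\theta_i$ factors through $\tK_n(\ul{R}_{E'})$ for a proper subgroup or proper quotient $E'$ of $E$.
\end{lemma}

\begin{proof}
Let $\Psi$ be restriction to $T$ followed by a functor $\psi$. For $R=\Z$ let $\psi(M)=M^S$. For $R=\F_p$ let $\psi$ be the Brauer quotient $M^S/\sum_{S'<S}\mathrm{tr}_{S'}^SM^{S'}$, which takes $\F_p[X]$ to $\F_p[X^S]$. By the Mackey formula the composite is a direct sum of functors, indexed by the double cosets $TgT$. The term for $g$ conjugates, restricts to $H=T\cap{}^gT$, and then applies $\psi\circ\Ind_H^T$.

Suppose $H\neq T$. Then $\psi\circ\Ind_H^T$ factors through induction from $HS/S$ to $E$. If $S\leq\Phi(T)$, this subgroup is proper. If $R=\F_p$, the term vanishes unless $S\leq H$, and then the subgroup is again proper.

If $g$ normalizes $T$ but not $S$, the term factors through inflation from the proper quotient $T/(S\cdot{}^gS)$. The remaining terms are the conjugations by the elements of $(N_G(T)\cap N_G(S))/T$, and they add up to $u\cdot\Nm_\Gamma$.
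\end{proof}

\subsection{The faithful summand}

Let $E$ be a nontrivial $p$-group whose elements of order $p$ are central, and let $\Omega$ be the subgroup they generate. This covers the four groups above. For $H\leq E$ let $\nu_H\in\Z[E]$ be the sum of the elements of $H$.

\begin{construction}
Let $D$ be a contravariant diagram of abelian groups on the poset of subgroups of $\Omega$. Write $\mathrm{Tot}(D)$ for the cone of $\mathrm{hocolim}_{N\neq e}D(N)\to D(e)$. We model the homotopy colimit by the finite complex with terms $\bigoplus_{N_0>\dots>N_j>e}D(N_0)$.

Let $X=\mathrm{Tot}(N\mapsto\Z[E]^N)$. This is a bounded complex of permutation modules. We define $\Lambda_E$ to be its dg endomorphism ring.
\end{construction}

\begin{lemma}\label{lem:faithful}
For every $R$, the group $\tK_n(R\otimes^L\Lambda_E)$ is an $\Out(E)$-equivariant summand of $\tK_n(\ul{R}_E)$, naturally in $R$. As a map of complexes, the ring map $\Z[E]\to\Lambda_E$ is quasi-isomorphic to $\Z[E]\to X$.
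\end{lemma}

\begin{proof}
Let $\mathcal{N}$ be the thick subcategory generated by the $\Z[E/H]$ with $H\neq e$, inside the bounded homotopy category of summands of permutation modules. The fiber of $\Z[E]\to X$ lies in $\mathcal{N}$.

We claim that $X$ is right orthogonal to $\mathcal{N}$. Given $H\neq e$, put $L=H\cap\Omega$, which is nontrivial. Then $X^L=\mathrm{Tot}(N\mapsto\Z[E]^{NL})$. The map $N\mapsto NL$ is left adjoint to the inclusion of the subposet $\{N\geq L\}$, whose least element is $L$. By cofinality the homotopy colimit maps to $\Z[E]^L$ by an equivariant homotopy equivalence. So $X^L$ is equivariantly contractible, and $\Hom_E(\Z[E/H],X)=(X^L)^H$ is acyclic.

Thus $\mathcal{N}$ and the thick subcategory generated by $X$ form a semiorthogonal decomposition, which automorphisms of $E$ preserve. This gives the first statement. Orthogonality also gives $\Lambda_E\simeq\Hom_E(\Z[E],X)=X$.
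\end{proof}

\begin{proposition}\label{prop:rings}
Up to quasi-isomorphism, the rings $\Lambda_E$ are as follows.
\begin{enumerate}
\item For $E=C_p\times C_p$, it is the truncated symmetric algebra $\Sym(E)/\Sym^{\geq p-1}(E)$ over $\F_p$, with its natural action of $\mathrm{GL}(E)$.
\item For $E=C_4\times C_2$, it is $\F_2[x]/x^2$.
\item For $E=Q_8$, it is the ring $\Z\langle\mathbf{i},\mathbf{j},\mathbf{k}\rangle$ of Lipschitz quaternions.
\item For $E=C_2^3$, it is the trivial square-zero extension $\F_2\oplus V[1]$. Here $V=H_1(\Lambda_E)$ is a simple three-dimensional $\mathrm{GL}(E)$-module.
\end{enumerate}
\end{proposition}

\begin{proof}
In all cases $H_0(X)$ is the quotient of $\Z[E]$ by the ideal generated by the $\nu_L$ with $|L|=p$. For $e\neq H\leq\Omega$, let $D_H$ be the subdiagram with value $\Z\nu_H$ at $N\leq H$ and zero elsewhere. The poset of nontrivial subgroups of $H$ is contractible, so $\mathrm{Tot}(D_H)$ is acyclic.

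(1) Dividing by $D_E$ turns $X$ into the two-term complex $\bigoplus_L\Z[E]^L/\Z\nu_E\to\Z[E]/\Z\nu_E$. Both terms are free abelian of rank $p^2-1$. The cokernel is killed by $p=\sum_L\nu_L-\nu_E$, so the map is injective and $\Lambda_E\simeq\F_p[E]/(\nu_L)$.

Let $I$ be the augmentation ideal. For $L=\langle g\rangle$ we have $\nu_L=(g-1)^{p-1}$. By the Vandermonde determinant these elements span $I^{p-1}/I^p=\Sym^{p-1}(E)$, so they generate $I^{p-1}$. The truncated logarithm identifies $\F_p[E]/I^{p-1}$ equivariantly with the stated algebra.

(2) The complex $X$ is induced from the corresponding complex for $\Omega=C_2\times C_2$, which is quasi-isomorphic to $\F_2$ by (1). So $\Lambda_E\simeq\F_2[E/\Omega]$.

(3) Here $X$ is the cone of the injection $\Z[E]^\Omega\to\Z[E]$, so $\Lambda_E\simeq\Z[E]/(\nu_\Omega)$.

(4) The elements $\nu_E$ and $2\nu_H-\nu_E$, for $[E:H]=2$, are the rows of the character table, whose determinant is $\pm2^{12}$. So the eight elements $\nu_H$ with $[E:H]\leq2$ are a basis of a subgroup of index $2^5$ in $\Z[E]$. The same computation for a group of order $4$ gives index $2$, and for a group of order $2$ it gives index $1$. Dividing by the eight diagrams $D_H$ therefore turns $X$ into a two-term complex $\bigoplus_{|L|=2}\F_2\to M$ with $|M|=2^5$.

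In $H_0(X)$ every nontrivial element of $E$ equals $-1$, so $H_0(X)=\F_2$. Hence $V=H_1(X)$ has order $2^7\cdot2/2^5=8$. It is a submodule of the transitive permutation module $\F_2^7$, so the action on it is nontrivial. As $\mathrm{GL}(E)$ is a nonabelian simple group, $V$ is simple.

Finally, $\Lambda_E$ is determined by a $k$-invariant in the derived Hochschild cohomology group $\mathrm{Ext}^3_{\F_2\otimes^L\F_2}(\F_2,V)$; see \cite[\S3]{DS07}. Since $\F_2\otimes^L\F_2=\F_2[\epsilon]$, these Ext groups vanish in odd degrees. So the extension is trivial.
\end{proof}

\subsection{Lower bounds}

By Lemma \ref{lem:mackey}, what we need is a lower bound for the norm acting on the $K$-theory of these four rings. We begin with odd primes.

\begin{lemma}\label{lem:odd}
Let $p$ be odd, $E=C_p\times C_p$, and let $\Gamma\leq\mathrm{GL}(E)$ have order prime to $p$. The rank of $\Nm_\Gamma$ on $\tK_n(\Lambda_E)$ grows exponentially.
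\end{lemma}

\begin{proof}
Grade $\Lambda_E$ by symmetric powers, so that the top weight is $p-2$. Let $h(m)$ be the total dimension of $\HH_*(m)^\Gamma$, and put $\rho=\limsup h(m)^{1/m}$. The normalized Hochschild complex shows that $\rho<\infty$ and that $\HH_n(m)=0$ for $n>m$.

We first prove that $\rho>1$, using an equivariant form of Igusa's Euler characteristic formula \cite{Igu92}. Lift $\Gamma$ to $\mathrm{GL}_2(\Z_p)$, and lift $\Lambda_E$ to the truncated symmetric algebra on $\Z_p^2$. Let $A$ be the rationalization of this lift, and let $\chi_m$ be the Euler characteristic of the $\Gamma$-invariant weight $m$ cyclic homology of $A$ over $\Q_p$. In positive weight $\HH_n(A)\cong\mathrm{HC}_n(A)\oplus\mathrm{HC}_{n-1}(A)$ \cite[4.1.13]{Lod98}. With the universal coefficient theorem this gives $h(m)\geq|\chi_m|$.

Put $P_w(z)=\sum_i\mathrm{tr}(w\mid A_i)z^i$, viewed as a complex polynomial. Compute cyclic homology by Connes' complex of the augmentation ideal, whose term in degree $n-1$ consists of the coinvariants of signed rotation on $A_+^{\otimes n}$. If we compose $w$ with a signed rotation of order $t\mid n$, the graded trace is $(-1)^{n-n/t}(P_{w^t}(z^t)-1)^{n/t}$. Averaging and summing over $n$ gives
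\[
\sum_{m\geq1}\chi_mz^m=\frac1{|\Gamma|}\sum_{w\in\Gamma}\sum_{t\geq1}\frac{\phi(t)}{t}\log P_{w^t}(z^t),
\]
where $\phi$ is Euler's function. The derivative of the right side is meromorphic on the open unit disc. Every term has positive residues at its poles, so no poles cancel. The polynomial $P_1=1+2z+\dots+(p-1)z^{p-2}$ has a root in this disc, because the product of its roots has modulus $1/(p-1)$. So the radius of convergence is less than $1$, and $\rho>1$.

Now put $l_n(m)=\dim\pi_n(\cL_m/p)^\Gamma$. We have
\[
l_n(m)=0\ \text{ for }n<\tfrac{m}{p-2},\qquad l_n(m)\leq2(n+1)h(m),\qquad h(m)\leq4\sum_{n\leq m+1}l_n(m).
\]
The first statement is the connectivity of $\THH(m)$. For the second, $\HH=\THH/\sigma$ gives $\dim\THH_i(m)^\Gamma\leq h(m)$, and we apply the homotopy orbit spectral sequence. For the third, the same cofiber sequence gives $h(m)\leq2\sum_{i\leq m}\dim\THH_i(m)^\Gamma$, and the Gysin sequence gives $\dim\THH_i(m)^\Gamma\leq l_i(m)+l_{i+1}(m)$.

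For any $m\geq1$, the filtration of \eqref{eq:weights} gives
\[
\dim\pi_n(\tK(\Lambda_E)/p)^\Gamma\geq l_n(m)-\sum_{j\leq m/p}l_{n+1}(j)-\sum_{s\geq1}l_{n-1}(mp^s).
\]
For $n\leq m+1$ the last sum is zero, and the middle sum is $O(\rho^{m/2})$ since $p\geq3$. For infinitely many $m$ we have $h(m)\geq\rho^{2m/3}$. For these, some $n$ with $m/(p-2)\leq n\leq m+1$ has $l_n(m)\geq\rho^{2m/3}/(4m+8)$. So the left side grows exponentially. It is the sum of the ranks of $\tK_n(\Lambda_E)^\Gamma$ and $\tK_{n-1}(\Lambda_E)^\Gamma$, and these groups are the images of $\Nm_\Gamma$.
\end{proof}

For the rest of this subsection $p=2$. Let $R$ be $\F_2$ or $\Z[\omega]$, with $\omega$ a primitive cube root of unity. Let $M$ be a finitely generated free $R$-module, let $t\in\{0,1\}$, and put $A=R\oplus M[t]$ with $M$ in weight $1$. The weight $j$ part of $\THH(A;R)$ is $(t+1)j$-connective, and its bottom homotopy group is the tensor power $M^{\otimes j}$ over $R$.

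\begin{lemma}\label{lem:trace}
Let $m$ be odd and $n=(t+1)m$. Every rotation-invariant tensor in $M^{\otimes m}$ lies in the image of the trace $\tK_n(A)\to\pi_n\THH(A;R)^\wedge_2$.
\end{lemma}

\begin{proof}
The spectrum $\THH(j)$ is $((t+1)j-1)$-connective, and $\THH_{n-1}(m)=(M^{\otimes m})_{C_m}$. Consider $d$ followed by the map to the weight $m$ part $M^{\otimes m}$ of $\THH_n(A;R)$. It can be computed in the Hochschild complex over $R$, where it is the sum of the $m$ rotations. As $m$ is odd, its image after $2$-completion consists of the invariant tensors. Lemma \ref{lem:connes} lifts these to $\pi_nY_m$. The components of the trace in the weights $2^sm$ with $s\geq1$ vanish by connectivity.
\end{proof}

\begin{lemma}\label{lem:rank-three}
Let $E=C_2^3$ and $\Gamma\leq\mathrm{GL}(E)$. The rank of $\Nm_\Gamma$ on $\tK_n(\Lambda_E)$ grows exponentially.
\end{lemma}

\begin{proof}
We may take $\Gamma=\mathrm{GL}(E)$, of order $168$. The maps
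\[
\tK_{2m}(\Lambda_E)\longrightarrow\THH_{2m}(\Lambda_E;\F_2)\longleftarrow\pi_{2m}(\F_2\otimes^L_{\Lambda_E}\F_2)=V^{\otimes m}
\]
are defined without reference to a grading, so they are equivariant. The last identification comes from the Tor spectral sequence and is equivariant too. Under Proposition \ref{prop:rings}(4), the right map is the inclusion of the weight $m$ part. By Lemma \ref{lem:trace}, it suffices to bound the rank of $\Nm_\Gamma$ on $M_m=(V^{\otimes m})^{C_m}$ for odd $m$.

The Steinberg module is projective of dimension $8$ and is a summand of $V\otimes V^*$. Since $V^*\cong\bigwedge^2V$, it is also a summand of $V^{\otimes3}$, with a complement of dimension $19$. So $V^{\otimes m}$ is the sum of a projective module and a module of dimension $O(19^{m/3})$. By Krull--Schmidt, the same holds for its summand $M_m$.

Let $\chi$ be the Brauer character of $V$, so that $|\chi(g)|\leq\sqrt2$ for $g\neq1$. The Brauer character of $M_m$ is $\frac1m\sum_{t\mid m}\phi(t)\chi(g^t)^{m/t}$. Up to an error $O(19^{m/3})$, the character of the projective part of $M_m$ is thus $3^m/m$ at the identity and zero elsewhere. On a projective module, the rank of the norm is the inner product of its character with the trivial character. Here this is $3^m/(168m)+O(19^{m/3})$, and $19^{1/3}<3$.
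\end{proof}

For $E=Q_8$ we have $\Out(E)=S_3$ and $\Lambda_E/2=\F_2[C_2\times C_2]$. Consider the Galois conjugate elements
\[
x=\mathbf{i}+\omega\mathbf{j}+\omega^2\mathbf{k},\qquad y=\mathbf{i}+\omega^2\mathbf{j}+\omega\mathbf{k}
\]
of $\Z[\omega]\otimes\Lambda_E$. Both square to zero, and modulo $2$ we get $\F_4\otimes\Lambda_E=\F_4[x,y]/(x^2,y^2)$. On this ring an element of order $3$ in $S_3$ multiplies $x$ by $\omega$ and $y$ by $\omega^{-1}$, and a transposition $\tau$ exchanges $x$ and $y$. The grading with $x$ and $y$ in weight $1$ descends to an $S_3$-invariant grading on $\Lambda_E/2$.

\begin{lemma}\label{lem:small}
Let $E=Q_8$ with $\Gamma\leq S_3$, or let $E=C_4\times C_2$ with $\Gamma$ trivial.
\begin{enumerate}
\item $\Nm_\Gamma$ is nonzero on $\tK_n(\Lambda_E)$ for infinitely many $n$.
\item The rank of $\Nm_\Gamma$ on $\tK_n(\F_2\otimes^L\Lambda_E)$ is not $O(n)$.
\end{enumerate}
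\end{lemma}

\begin{proof}
For $Q_8$ we may take $\Gamma=S_3$.

(1) For $C_4\times C_2$ this follows from \eqref{eq:known}. For $Q_8$, let $M=\F_4x\oplus\F_4y$. The ring map $\Lambda_E\to\F_4[x,y]/(x,y)^2$ and the trace give an equivariant map
\[
\theta\colon\tK_m(\Lambda_E)\to\HH_m(\F_4\oplus M;\F_4)=M^{\otimes m},
\]
with tensor powers taken over $\F_4$. Let $m\equiv3\pmod6$. By Lemma \ref{lem:trace} some class in $\tK_m(\Z[\omega][x]/x^2)$ has trace $\omega x^{\otimes m}$. Push it forward to $\Z[\omega]\otimes\Lambda_E$, and transfer it to a class $\xi\in\tK_m(\Lambda_E)$.

Transfer followed by extension to $\F_4$ is the sum of the extensions along the two maps $\Z[\omega]\to\F_4$. Hence $\theta(\xi)=\omega x^{\otimes m}+\omega^2y^{\otimes m}$. This is fixed by the elements of order $3$, so
\[
\theta(\Nm_\Gamma\xi)=(1+\tau)\theta(\xi)=x^{\otimes m}+y^{\otimes m}\neq0.
\]

(2) Put $A=\F_2\otimes^L\Lambda_E$. For $Q_8$ use the grading above. For $C_4\times C_2$ we have $A=\F_2[x]/x^2\otimes\F_2[\epsilon]$, and we give $x$ weight $1$ and $\epsilon$ weight $2$. In both cases $A$ is a tensor product of two square-zero extensions. In each positive weight $j$ that occurs, the Hochschild homology of a factor has one class in degree $j-1$ and one in degree $j$. For odd $j$, Connes' operator takes the first class to the second.

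By the K\"unneth formula, $\HH_*(m)$ lies in degrees $m-2,m-1,m$. Now let $m$ be odd. Then $\HH_*(m)$ is exact under $d$. It is a projective $\F_2[\Gamma]$-module, and in degrees $m-1$ and $m$ the norm has rank at least $m/6-1$. These last two claims are clear for $C_4\times C_2$. For $Q_8$, extend scalars to $\F_4$ and decompose by the weights $(i,j)$ in $x$ and $y$. The transposition exchanges $(i,j)$ and $(j,i)$, which are distinct, and $C_3$ acts trivially when $i\equiv j\pmod3$.

The ring $A$ is the base change of a tensor product of square-zero extensions of the sphere spectrum. So $\THH_*(A)$ is $\sigma$-torsion-free, with quotient $\HH_*(A)$. Filtering by powers of $\sigma$ shows that $(\THH_*(m),d)$ is a bounded below exact complex of projective $\F_2[\Gamma]$-modules, hence split. It also shows that $\Nm_\Gamma$ has rank at least $m/6-1$ on $\THH_n(m)$ for every $n\geq m$. Thus the ranks of $\Nm_\Gamma$ on the images of $d$ in degrees $n$ and $n+1$ add up to at least $m/6-1$.

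Since $\THH(j)$ is $(j-2)$-connective, Lemma \ref{lem:connes} applies in both of these degrees once $m\geq n/2+1$. Sum over the factors $Y_m$ with $m$ odd and $n/2+1\leq m\leq n$. For large $n$, the rank of $\Nm_\Gamma$ on $\tK_n(A)\oplus\tK_{n+1}(A)$ is then at least a fixed positive multiple of $n^2$.
\end{proof}

\subsection{An upper bound}

\begin{lemma}\label{lem:upper}
Let $A$ be a finite $\F_p$-algebra whose simple modules have projective resolutions with polynomially bounded dimensions. Then the rank of $K_n(A)$ is polynomially bounded.
\end{lemma}

\begin{proof}
The bimodule $A$ is filtered by summands of bimodules $M\otimes M'$, with $M$ a simple left module and $M'$ a simple right module. Since $\HH_n(A;M\otimes M')=\mathrm{Tor}_n^A(M',M)$, the dimension of $\HH_n(A)$ is polynomially bounded. Hence so are the dimensions of $\pi_n(\THH(A)/p)$ and $\pi_n(\THH(A)_{h\T}/p)$. The latter bound the kernel and cokernel of
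\[
\can\colon\pi_n(\THH(A)^{h\T}/p)\to\pi_n(\THH(A)^{t\T}/p).
\]

Let $v$ generate $\pi_{-2}\THH(\F_p)^{h\T}$. Then $\THH(A)^{h\T}/v=\THH(A)$, and $\varphi(v)$ is divisible by $p$ \cite[\S IV.4]{NS18}. So modulo $p$ the map $\varphi$ kills the multiples of $v$, and its rank in degree $n$ is at most $\dim\pi_n(\THH(A)/p)$. It follows that the kernel and cokernel of $\can-\varphi$ are polynomially bounded, and so is $\pi_n(\TC(A)/p)$. This group contains $K_n(A)/p$, because $K(A)^\wedge_p$ is the connective cover of $\TC(A)$ \cite{HM97a}.
\end{proof}

\subsection{Sharpness and growth}

\begin{theorem}\label{thm:growth}
The three statements of Theorem \ref{D} hold. Moreover, if $P$ is neither cyclic nor dihedral, then $\tK_n(\ul{\Z}_G)\neq0$ for infinitely many $n\geq1$.
\end{theorem}

\begin{proof}
Suppose first that $P$ is cyclic or dihedral. Theorem \ref{thm:fields} gives $r_n=O(n)$. It also shows that every $r_n$ vanishes if $a=0$ and all $e_i=1$, and that infinitely many are nonzero otherwise. If $|P|\leq2$, then $a=0$ and all $e_i=1$. Conversely, $a=0$ forces $P$ to be cyclic with $N_G(P)=C_G(P)$. If also all $e_i=1$, then all generators of $P$ are conjugate in $G$, and hence $|P|\leq2$.

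Suppose next that $p=2$ and that every subgroup of $P$ is generated by two elements. Bouc's theorem \cite{Bou09} says that all finitely generated $\ul{\F_2}$-modules then have projective resolutions of polynomial growth. So $r_n$ is polynomially bounded by Lemma \ref{lem:upper}.

It remains to prove the lower bounds when $P$ is neither cyclic nor dihedral. Choose $(T,S)$ by Lemma \ref{lem:sections}. Every proper subgroup or quotient $E'$ of $E$ is cyclic or dihedral. So $\tK(\ul{\Z}_{E'})=0$ by Corollary \ref{cor:KH}, and $\tK_n(\ul{\F_p}_{E'})$ has rank $O(n)$.

In cases (a) and (b), $\Lambda_E$ is quasi-isomorphic to an $\F_p$-algebra, so $\Lambda_E\to\F_p\otimes^L\Lambda_E$ has a retraction. Thus $\iota\colon\tK_n(\Lambda_E)\to\tK_n(\ul{\F_p}_E)$ is split injective. For the same reason, the fiber of $K(\Lambda_E)\to KH(\Lambda_E)$ needs no completion. By Lemma \ref{lem:mackey}, the composite
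\[
\tK_n(\Lambda_E)\to\tK_n(\ul{\Z}_E)\xrightarrow{\Ind\,\mathrm{Inf}}\tK_n(\ul{\Z}_G)\to\tK_n(\ul{\F_p}_G)\xrightarrow{\Psi}\tK_n(\ul{\F_p}_E)\subset K_n(\ul{\F_p}_E)
\]
differs from $u\cdot\iota\circ\Nm_\Gamma$ by a map of rank $O(n)$. By Lemmas \ref{lem:odd} and \ref{lem:rank-three} its rank grows exponentially. In particular $\tK_n(\ul{\Z}_G)\neq0$ infinitely often. The composite also factors through the finitely generated groups $K_n(\ul{\Z}_G)$ and $K_n(\ul{\F_p}_G)$, so their ranks grow exponentially.

In case (c), use Lemma \ref{lem:faithful} to regard the groups of Lemma \ref{lem:small} as summands of $\tK_n(\ul{\Z}_E)$ and $\tK_n(\ul{\F_2}_E)$. Apply Lemma \ref{lem:mackey} with $R=\Z$. The error terms vanish, so Lemma \ref{lem:small}(1) shows that $\tK_n(\ul{\Z}_G)\neq0$ infinitely often. Now apply it with $R=\F_2$. The error terms have rank $O(n)$, so Lemma \ref{lem:small}(2) shows that $r_n$ is not $O(n)$.
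\end{proof}

\begin{theorem}\label{thm:sharp}
The four conditions of Theorem \ref{C} are equivalent.
\end{theorem}

\begin{proof}
Let $\cO=\Z[1/[G:P]]$, and use the notation of Section \ref{sec:orders} with $A=\cO\otimes\cH$ and $f=p$. Consider the maps
\[
KH(\ul{\cO})\to K(B)\to K(\Z[1/|G|][G])\leftarrow\G(\cO[G]),
\]
where we may assume $p\mid|G|$, since otherwise all four conditions hold. By Lemma \ref{lem:MV} and localization, their fibers are the fiber of $K(\ol{A})\to K(\ol{B})$, the spectrum $K(\ol{B})$, and the spectrum $\G(\F_p[G])$. By \cite{Qui72}, the $p$-completions of these are concentrated in degrees at most $0$. So after $p$-completion all three maps are isomorphisms on $\pi_n$ for $n\geq2$.

The two resulting maps from $K(\ul{\cO})$ to $K(\Z[1/|G|][G])$ agree. In degrees $n\geq2$ we may therefore replace the map in (3) and (4) by $K(\ul{\cO})^\wedge_p\to KH(\ul{\cO})^\wedge_p$. Its fiber is $\tK(\ul{\cO})$, which equals $\tK(\ul{\Z})$ because $[G:P]$ is prime to $p$. Now (1) implies (2) by Corollary \ref{cor:KH}, and (2) implies (3), which implies (4). Finally, (4) says that $\tK_n(\ul{\Z})=0$ for large $n$, and this implies (1) by Theorem \ref{thm:growth}.
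\end{proof}

\begin{thebibliography}{AMMN22}

\bibitem[AMMN22]{AMMN22} B. Antieau, A. Mathew, M. Morrow, and T. Nikolaus. On the Beilinson fiber square. \emph{Duke Math. J.} 171, 2022.

\bibitem[BM22]{BM22} H. \"O. Bay\i nd\i r and T. Moulinos. Algebraic $K$-theory of $\THH(\F_p)$. \emph{Trans. Amer. Math. Soc.} 375, 2022.

\bibitem[Bou09]{Bou09} S. Bouc. Complexity and cohomology of cohomological Mackey functors. \emph{Adv. Math.} 221, 2009.

\bibitem[Bou10]{Bou10} S. Bouc. \emph{Biset functors for finite groups}. Lecture Notes in Math. 1990. Springer, 2010.

\bibitem[BSW17]{BSW17} S. Bouc, R. Stancu, and P. Webb. On the projective dimensions of Mackey functors. \emph{Algebr. Represent. Theory} 20, 2017.

\bibitem[CW25]{CW25} D. Chan and N. Wisdom. The algebraic $K$-theory of Green functors. arXiv:2508.14207, 2025.

\bibitem[DGM13]{DGM13} B. I. Dundas, T. G. Goodwillie, and R. McCarthy. \emph{The local structure of algebraic $K$-theory}. Springer, 2013.

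\bibitem[DS07]{DS07} D. Dugger and B. Shipley. Topological equivalences for differential graded algebras. \emph{Adv. Math.} 212, 2007.

\bibitem[HM97a]{HM97a} L. Hesselholt and I. Madsen. On the $K$-theory of finite algebras over Witt vectors of perfect fields. \emph{Topology} 36, 1997.

\bibitem[HM97b]{HM97b} L. Hesselholt and I. Madsen. Cyclic polytopes and $K$-theory of truncated polynomial algebras. \emph{Invent. Math.} 130, 1997.

\bibitem[Hup67]{Hup67} B. Huppert. \emph{Endliche Gruppen I}. Springer, 1967.

\bibitem[Igu92]{Igu92} K. Igusa. Cyclic homology and the determinant of the Cartan matrix. \emph{J. Pure Appl. Algebra} 83, 1992.

\bibitem[Isa76]{Isa76} I. M. Isaacs. \emph{Character theory of finite groups}. Academic Press, 1976.

\bibitem[Kea84]{Kea84} M. E. Keating. The $K$-theory of triangular rings and orders. In Lecture Notes in Math. 1046. Springer, 1984.

\bibitem[Kel98]{Kel98} B. Keller. Invariance and localization for cyclic homology of DG algebras. \emph{J. Pure Appl. Algebra} 123, 1998.

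\bibitem[Kuk07]{Kuk07} A. Kuku. \emph{Representation theory and higher algebraic $K$-theory}. Chapman \& Hall/CRC, 2007.

\bibitem[LM12]{LM12} A. Lindenstrauss and R. McCarthy. On the algebraic $K$-theory of formal power series. \emph{J. K-Theory} 10, 2012.

\bibitem[Lod98]{Lod98} J.-L. Loday. \emph{Cyclic homology}. Second edition. Springer, 1998.

\bibitem[LT23]{LT23} M. Land and G. Tamme. $K$-theory and pushouts. arXiv:2304.12812, 2023.

\bibitem[NS18]{NS18} T. Nikolaus and P. Scholze. On topological cyclic homology. \emph{Acta Math.} 221, 2018.

\bibitem[Qui72]{Qui72} D. Quillen. On the cohomology and $K$-theory of the general linear groups over a finite field. \emph{Ann. of Math.} 96, 1972.

\bibitem[Qui73]{Qui73} D. Quillen. Higher algebraic $K$-theory I. In Lecture Notes in Math. 341. Springer, 1973.

\bibitem[Rei75]{Rei75} I. Reiner. \emph{Maximal orders}. Academic Press, 1975.

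\bibitem[Spe20]{Spe20} M. Speirs. On the $K$-theory of truncated polynomial algebras, revisited. \emph{Adv. Math.} 366, 2020.

\bibitem[Tab05]{Tab05} G. Tabuada. Invariants additifs de dg-cat\'egories. \emph{Int. Math. Res. Not.}, no. 53, 2005.

\bibitem[TV15]{TV15} G. Tabuada and M. Van den Bergh. Noncommutative motives of Azumaya algebras. \emph{J. Inst. Math. Jussieu} 14, 2015.

\bibitem[TW95]{TW95} J. Th\'evenaz and P. Webb. The structure of Mackey functors. \emph{Trans. Amer. Math. Soc.} 347, 1995.

\bibitem[Wei81]{Wei81} C. Weibel. Mayer--Vietoris sequences and module structures on $NK_*$. In Lecture Notes in Math. 854. Springer, 1981.

\bibitem[Wei89]{Wei89} C. Weibel. Homotopy algebraic $K$-theory. In Contemp. Math. 83. Amer. Math. Soc., 1989.

\bibitem[Wis26]{Wis26} N. Wisdom. The $K$-theory of finite Tambara fields: away from $p$. arXiv:2604.09954, 2026.

\bibitem[Yos83]{Yos83} T. Yoshida. On $G$-functors II: Hecke operators and $G$-functors. \emph{J. Math. Soc. Japan} 35, 1983.

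\end{thebibliography}

\end{document}
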